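\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\hc}{\mathfrak{h}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Quantum dynamics for skew-shift potentials]{Quantum dynamical bounds for skew-shift potentials via the determinant method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
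We bound the moments of the position operator, uniformly in the phase, for long-range operators with analytic skew-shift potentials on $\T^b$. Under the hypotheses of Liu--Powell--Wang we at least halve their exponent, and for $b=2$ the underlying sublinear bound is optimal. For generic potentials, and for the Bourgain--Goldstein--Schlag model, we show that the $p$th moment is $O((\log T)^{p(1+\eps)})$ once the coupling exceeds $\lambda_0(\eps)$, whatever the dimension and the Diophantine exponent. The exponent $p$ cannot be lowered.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the spreading of wavepackets under the operators
\[
(H_xu)_n=\sum_{n'\in\Z}A(n,n')u_{n'}+\lambda v(f^nx)u_n,\qquad x\in\T^b,\ b\geq2,
\]
on $\ell^2(\Z)$. Here $A$ is a Hermitian Toeplitz matrix with $|A(n,n')|\leq C_1e^{-c_1|n-n'|}$, the function $v$ is real analytic on $\T^b$, and
\[
fx=(x_1+\omega,\ x_2+x_1,\ \dots,\ x_b+x_{b-1})
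\]
is the skew-shift. We always assume $\omega\in DC(\gamma,\tau)$ with $\gamma>0$, $\tau>1$. This means that $\|k\omega\|\geq\gamma|k|^{-\tau}$ for $k\neq0$, where $\|\cdot\|$ is the distance to $\Z$. For $p>0$ and finitely supported $\phi$, the moments and their time averages are
\[
\langle|X_{H}|^p_\phi\rangle(T)=\sum_n|n|^p|(e^{-iTH}\phi,\delta_n)|^2,\qquad
\langle|\tilde X_{H}|^p_\phi\rangle(T)=\frac2T\int_0^\infty e^{-2t/T}\langle|X_{H}|^p_\phi\rangle(t)\,dt.
\]
Let $\mathcal M_p(T)$ be the supremum over $x\in\T^b$ of the larger of the two, with $H=H_x$.

Phase-uniform bounds for skew-shift Schr\"odinger operators were obtained by Han--Jitomirskaya \cite{HJ} and Jitomirskaya--Powell \cite{JP}. For long-range operators, Shamis--Sodin \cite{SS} proved $\mathcal M_p(T)\leq C(\log T)^{p\kappa+\eps}$ with $\kappa=4^{b-1}b^3\tau^2$. The best exponent we know of is due to Liu--Powell--Wang \cite{LPW}. Assuming a large deviation theorem (LDT, recalled in Section \ref{sec:proofs}), they obtained
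\[
\kappa=\tau b\psi(b),\qquad\text{where}\quad \psi(b)=\min\{2^{b-1},\,b(b-1)\}.
\]
For shifts with $b$ frequencies, $\kappa=b$ is known for almost every frequency vector \cite{LP+}. For one frequency $\kappa=1$ \cite{L23}, and Liu--Wang \cite{LW} recently showed that this is sharp.

Our first result has exactly the hypotheses of \cite[Theorem 1.1]{LPW}. Put
\begin{equation}\label{kappa}
\kappa(b,\tau)=\begin{cases}
\max\{2,\frac{\tau+1}{2}\},& b=2,\\[3pt]
\frac{b+1}{2}\,\psi(b-1)\max\{1,\frac{\tau+1}{b-1}\},& b\geq3.
\end{cases}
\end{equation}

\begin{theorem}\label{thmA}
If $H_x$ satisfies the LDT, then for all $p,\eps>0$ and $T\geq2$,
\[
\mathcal M_p(T)\leq C(\log T)^{p\kappa(b,\tau)+\eps}.
\]
\end{theorem}

The LDT holds for non-constant $v$ and large $\lambda$ by \cite[Theorem 3.14]{L22}. One always has $\kappa(b,\tau)\leq\frac12\tau b\psi(b)$. As $\tau\to1$, the exponents $4,12,32,80,180$ of \cite{LPW} for $b=2,\dots,6$ become $2,4,10,24,56$.

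For $b=2$, the count of visits to semi-algebraic sets behind Theorem \ref{thmA} is optimal (Theorem \ref{sub1}). The extremal sets are arcs of parabolas. To do better one must show that the resonant sets of the operator do not follow algebraic curves.

Call $v$ \emph{transcendental} if, for every $x\in\R^b$ and every complex algebraic curve $\Gamma\subset\C^b$ through $x$, the point $x$ is isolated in $\Gamma\cap\{v=v(x)\}$. This holds for generic analytic $v$. It also holds for every trigonometric polynomial that is not constant on any closed geodesic of $\T^b$, such as $\sum_j3^{-j}\cos2\pi x_j$ (Appendix \ref{app}). Our main result is the following.

\begin{theorem}\label{thmB}
Assume one of the following.
\begin{enumerate}
\item[(a)] $v$ is transcendental.
\item[(b)] $b=2$, $A$ is the discrete Laplacian, and $v(x)=\cos2\pi x_2$.
\end{enumerate}
For every $\eps>0$ there is $\lambda_0=\lambda_0(\eps,A,v,\gamma,\tau)$ such that, for all $\lambda>\lambda_0$, $p>0$ and $T\geq2$,
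\[
\mathcal M_p(T)\leq C(\log T)^{p(1+\eps)}.
\]
\end{theorem}

Case (b) is the standard skew-shift model of Bourgain--Goldstein--Schlag \cite{BGS}. Its potential is not transcendental. No LDT is assumed in Theorem \ref{thmB}, and the exponent depends on neither $b$ nor $\tau$. It is optimal up to $\eps$:

\begin{theorem}\label{thmC}
Let $A$ be the discrete Laplacian and $\phi=\delta_0$. In case (b), and for an explicit transcendental $v$ in each dimension $b\geq2$, one has $\mathcal M_p(T)\geq c(\log T)^p$ for every $\lambda>0$ and all large $T$.
\end{theorem}

Two things are not proved here. We do not remove the dependence of $\lambda_0$ on $\eps$, and we do not extend Theorem \ref{thmB} to every non-constant $v$. For arbitrary $v$ we have only Theorem \ref{thmA}, which we do not claim to be sharp.

Here is the idea. As in \cite{L23,LPW}, the moments are controlled by the number of sites $|n|\leq N$ at which $f^nx$ falls in a thin semi-algebraic set. Such a visit gives an integer point $(n,\lfloor f^nx\rfloor)$ very close to a hypersurface. We count these points with the determinant method of Bombieri--Pila \cite{BP}, organized as in Pila--Wilkie \cite{PW}; see Habegger \cite{Ha} for points near a definable set. If the set is thin along every algebraic curve of bounded degree, there are only $N^\eps$ visits. We then prove by induction on scales that the resonant sets have this property. The induction follows Bourgain's Cartan scheme \cite{B05}. Its closest precedent is Bourgain--Kachkovskiy \cite{BK}, where deviations are controlled along line segments. We need curves of any fixed degree, and we take them complex because real algebraic curves can be arbitrarily small ovals. Theorem \ref{thmC} uses reflection symmetry, as does \cite{LW}, but needs no localization.

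Section \ref{sec:prelim} collects the tools. Sections \ref{sec:general} and \ref{sec:thin} contain the two sublinear bounds. Section \ref{sec:ldt} proves the large deviation estimate along curves, and Section \ref{sec:proofs} completes the proofs.

\section{Preliminaries}\label{sec:prelim}

Constants $c,C>0$ may depend on the fixed data and on the auxiliary parameters $\eps,d$. They never depend on the scale, the phase, the energy, or the set or curve considered. We take $\omega\in[0,1]$ and lift $f$ to an affine map of $\C^b$. The linear part of $f^n$ has norm at most $(2+|n|)^C$. For $x\in[0,1]^b$ we have $f^nx=\bP(n)$, where
\[
P_j(t)=x_j+\tbinom t1x_{j-1}+\dots+\tbinom t{j-1}x_1+\tbinom tj\omega .
\]

\subsection{Semi-algebraic sets and integer points}
A semi-algebraic set has degree at most $B\geq2$ if it is a Boolean combination of sign conditions on at most $B$ polynomials of degree at most $B$. It then has at most $B^C$ connected components, and its coordinate projections have degree at most $B^C$ \cite{BPR}.

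We use the Yomdin--Gromov lemma in the form of \cite[Theorem 1]{BN}. A semi-algebraic subset of $[-1,1]^m$ of degree $B$ and dimension less than $m$ is covered by the images of $C_sB^C$ maps on $(0,1)^{m-1}$, whose derivatives up to order $s$ are bounded by $C_s$. The next lemma is a version of the determinant argument of \cite{BP,PW}.

\begin{lemma}\label{det}
Given $m\geq2$ and $\eps>0$, there are $D,C$ with the following property. Let $Q\geq2$, and let $\mathcal T\subset[-Q,Q]^m$ be semi-algebraic of degree $B$ with $\Leb(\mathcal T)\leq Q^{-C}$. Then $\mathcal T\cap\Z^m$ is covered by the zero sets of at most $B^CQ^\eps$ nonzero polynomials of degree at most $D$, with integer coefficients bounded by $Q^C$.
\end{lemma}

\begin{proof}
We may assume that $Q$ is large. Let $\nu=\binom{D+m}{m}$ and $s=\lceil4mD/\eps\rceil$, with $D$ so large that $s^{m-1}\leq\nu/2$. Put $\rho=Q^{-\eps/m}$.

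Since the measure is small, each point of $Q^{-1}\mathcal T$ is within $\rho^s$ of the boundary of that set. The boundary lies in a hypersurface of degree at most $B^C$. Parametrize the part of this hypersurface in $[-1,1]^m$ by the Yomdin--Gromov lemma, and cut each domain into cubes of side at most $\rho$. This divides $\mathcal T\cap\Z^m$ into at most $B^CQ^\eps$ classes.

Take $\xi_1,\dots,\xi_\nu$ in one class and form the matrix $((\xi_i/Q)^\alpha)_{i,|\alpha|\leq D}$. Its entries are bounded by $1$. By Taylor expansion in the $m-1$ parameters, it is within $C\rho^s$ of a matrix of rank at most $s^{m-1}\leq\nu/2$. So its determinant is at most $C\rho^{s\nu/2}\leq CQ^{-2D\nu}$ in modulus. If it were nonzero it would be at least $Q^{-D\nu}$. Hence all these determinants vanish, and Cramer's rule gives an integer polynomial of the required size that vanishes on the class.
\end{proof}

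\subsection{Algebraic curves}
Let $\cC_d$ be the family of algebraic subsets of $\C^b$ of pure dimension one and degree at most $d$. It is invariant under invertible affine maps. By B\'ezout's theorem, an algebraic set of dimension at most one, defined by polynomials of bounded degree, lies in a curve of bounded degree.

Let $\mathcal F_d$ be the compact set of tuples $F=(F_{ij})_{i<j}$, where $F_{ij}(y_i,y_j)$ is a complex polynomial of degree at most $d$ with a unit coefficient vector. The common zero set $Z(F)$ has dimension at most one, and each $\Gamma\in\cC_d$ lies in some $Z(F)$.

The \emph{content} $\hc(E)$ of a set $E$ is the infimum of $\sum_i\operatorname{diam}E_i$ over countable covers of $E$. It is subadditive, and it bounds the diameter of a connected set. We write $\Ball(y,r)$ for Euclidean balls in $\C^b$.

\begin{lemma}[Cartan estimate on curves]\label{cartan}
For each $d$ there are $c_0\in(0,1)$ and $C$ such that the following holds. Let $\Gamma\in\cC_d$, let $g$ be holomorphic on $\Ball(y_0,2r)$ with $|g|\leq1$, and let $M\geq1$. If
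\[
\hc\{y\in\Gamma\cap\Ball(y_0,2r):|g(y)|<e^{-M}\}<c_0r,
\]
then for every $h\geq1$,
\[
\hc\{y\in\Gamma\cap\Ball(y_0,c_0r):|g(y)|<e^{-CMh}\}\leq CrM^be^{-h}.
\]
\end{lemma}

\begin{proof}
Rescale so that $y_0=0$ and $r=1$. Given $F\in\mathcal F_d$, choose independent unit linear forms $\zeta_1,\dots,\zeta_b$ whose kernels meet $Z(F)$ in finite sets. Choose $R\in(1,2)$ so that the sphere $|y|=R$ avoids these sets. Then for some $\rho\in(0,1)$ we have $|\zeta_j|>\rho$ on $Z(F)\cap\{|y|=R\}$ for all $j$. This condition is open in $F$. By compactness, finitely many choices of $(\zeta_1,\dots,\zeta_b,R,\rho)$ serve all of $\mathcal F_d$. Take $c_0<\rho/100$ for each of them.

Fix $j$. The map $\zeta_j$ from $\Gamma\cap\Ball(0,R)\cap\{|\zeta_j|<\rho\}$ to the disc $|w|<\rho$ is proper. Unless its domain is empty, it is a branched covering with at most $d$ sheets. Let $\Phi(w)$ be the product of $g$ over the fibre of $w$, with multiplicities. Then $\Phi$ is holomorphic, $|\Phi|\leq1$, and $|\Phi(\zeta_j(y))|\leq|g(y)|$.

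By hypothesis, the image of the set where $|g|<e^{-M}$ does not cover the disc $|w|<\rho/100$. So $|\Phi|\geq e^{-dM}$ at some point of that disc. By Jensen's formula, $\Phi$ has at most $CM$ zeros $w_i$ in $|w|\leq\rho/2$. Removing Blaschke factors and applying Harnack's inequality gives
\[
|\Phi(w)|\geq e^{-CM}\prod_i|w-w_i|\qquad(|w|\leq\rho/4).
\]
Thus if $y\in\Gamma\cap\Ball(0,c_0)$ and $|g(y)|<e^{-CMh}$, then $\zeta_j(y)$ lies within $e^{-h}$ of some $w_i$. This holds for every $j$, so $y$ lies in one of $CM^b$ sets of diameter $Ce^{-h}$.
\end{proof}

\begin{lemma}\label{loj}
Let $v$ be transcendental, and fix $d$ and $K$. There are $\rho_0,c,C>0$ such that, for $\Gamma\in\cC_d$, $|z|\leq2K$ and $0<t<1$,
\[
\hc\{y\in\Gamma:\dist(y,[0,1]^b)\leq\rho_0,\ |v(y)-z|<t\}\leq Ct^c .
\]
\end{lemma}

\begin{proof}
The sets $Z(F)\cap\{v=z\}$ are the fibres of an analytic family, and they have dimension zero at each of their real points. Fibre dimension is upper semicontinuous. By compactness there is $r>0$ such that, for all $F\in\mathcal F_d$ and $|z|\leq2K$, the fibre has finitely many points in the closed $2r$-neighbourhood $U$ of $[0,1]^b$.

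It follows that there is $M$ with
\[
\hc\big(Z(F)\cap U\cap\{|v-z|\leq e^{-M}\}\big)<c_0r\quad\text{for all }F,z.
\]
Indeed, along a convergent sequence $(F,z)$ with $M\to\infty$, these sets enter every neighbourhood of a finite set. Now apply Lemma \ref{cartan} to $(v-z)/C$ on finitely many balls with centres in $[0,1]^b$.
\end{proof}

\subsection{Green's functions}
Rescaling time, we replace $H_x$ by $\mu A+v(f^nx)$, where $\mu=1/\lambda\in(0,1]$. In Theorem \ref{thmA} we absorb $\lambda$ into $v$ and take $\mu=1$. All constants are uniform in $\mu$ until Section \ref{sec:proofs}.

Fix $K\geq1$ so that all spectra lie in $[-K+1,K-1]$, and let $|z|\leq2K$. For $\Lambda\subset\Z$, let $G_\Lambda(y)$ be the inverse of the restriction of $H_y-z$ to $\Lambda$. The phase $y$ may be complex, close to $\R^b$. Matrix norms are $\ell^\infty\to\ell^\infty$ norms, except in the statement of the LDT.

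Fix $\sigma\in[\frac12,1)$. Call $y$ \emph{$(\ell,\theta)$-good} if $G=G_{[-\ell,\ell]}(y)$ exists and
\[
|G(n,n')|\leq\theta e^{\ell^\sigma}\ \text{ for all }n,n',\qquad
|G(n,n')|\leq\theta e^{-\sqrt\ell}\ \text{ for }|n-n'|\geq\ell/2 .
\]
For $\theta=1$ we say \emph{$\ell$-good}. The scale $\ell$ is always large. By the resolvent identity, changing the diagonal by at most $e^{-\ell}$ turns $(\ell,\theta)$-good into $(\ell,2\theta)$-good, for $\theta\leq4$.

\begin{lemma}\label{sa}
There is a semi-algebraic set $\cS_\ell(z)\subset[0,1]^b$ of degree at most $\ell^C$ that contains no $\ell$-good point and contains every point that is not $(\ell,4)$-good.
\end{lemma}

\begin{proof}
This is standard \cite{B05}. Truncate Fourier and Taylor series to approximate each $v(f^ny)$, $|n|\leq\ell$, within $e^{-\ell}$ on $[0,1]^b$ by a polynomial of degree $\ell^C$. Let $\cS_\ell(z)$ be the set where the modified matrix is not $(\ell,2)$-good. Cramer's rule bounds its degree.
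\end{proof}

\begin{lemma}\label{res}
\begin{enumerate}
\item[(a)] Let $\Lambda$ be a finite union of intervals, each with at least $2\ell+1$ points, at mutual distance at least $\ell$. If $f^my$ is $(\ell,8)$-good for all $m\in\Lambda$, then $\|G_\Lambda(y)\|\leq C\ell e^{\ell^\sigma}$.
\item[(b)] Let $\Lambda$ be an interval or $\Z$, and suppose that $G_\Lambda(y)$ has entries bounded by $M$. Let $0<\delta<1$, let $N$ be large, and let $\ell\leq N^{\delta/2}$. Suppose $|n-n'|\geq N/2$, and $f^my$ is $(\ell,8)$-good for all but $N^{1-\delta}$ sites $m$ between $n$ and $n'$. Then
\[
|G_\Lambda(y)(n,n')|\leq CM^2e^{-cN^\delta/\ell}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I=[m-\ell,m+\ell]$ with $f^my$ being $(\ell,8)$-good, and let $i\in I$. Then
\begin{equation}\label{half}
\sum_{j\in I}\ \sum_{k\notin I,\ |k-i|\geq\ell}|G_I(i,j)|\,|A(j,k)|\,e^{|k-i|/\ell}\leq\tfrac12 .
\end{equation}
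Indeed, the terms with $|j-i|\geq\ell/2$ contribute at most $C\ell e^{-\sqrt\ell}$, and the others at most $C\ell e^{\ell^\sigma-c_1\ell/4}$.

(a) Each $i\in\Lambda$ lies in such a box $I\subset\Lambda$ with $\dist(i,\Lambda\setminus I)\geq\ell$. If $(H_\Lambda-z)u=w$, the resolvent identity and \eqref{half} give $\|u\|_\infty\leq C\ell e^{\ell^\sigma}\|w\|_\infty+\frac12\|u\|_\infty$.

(b) There is an interval $J=[m_0-L,m_0+L]$ of good sites, with $L\geq cN^\delta$, whose $\ell$-neighbourhood lies strictly between $n$ and $n'$. Put $u=G_\Lambda\delta_{n'}$ and $w(k)=e^{\dist(k,\Z\setminus J)/\ell}|u(k)|$. By \eqref{half}, $w\leq\frac12\sup w$ on $J$. Hence $\sup w\leq M$, and so $|u(k)|\leq Me^{-(L-|k-m_0|)/\ell}$.

Let $\chi$ be the indicator of the half-line that ends at $m_0$ and contains $n$. Then $(H_\Lambda-z)\chi u=\mu[A,\chi]u$ on $\Lambda$. The right side has $\ell^1$ norm at most
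\[
C\sum_ke^{-c_1|k-m_0|}|u(k)|\leq CMe^{-L/\ell}.
\]
Apply $G_\Lambda$ and evaluate at $n$.
\end{proof}

\section{Sublinear bound: arbitrary semi-algebraic sets}\label{sec:general}

Let $\cS\subset[0,1]^b$ be semi-algebraic of degree $B$, let $x\in[0,1]^b$, and let $N\geq2$. A \emph{hit} is an integer $|n|\leq N$ for which the vector of fractional parts of $\bP(n)$ lies in $\cS$. We identify it with the integer point $(n,\lfloor\bP(n)\rfloor)$ of
\[
\tilde\cS=\{(t,w)\in\R^{1+b}:|t|\leq N,\ \bP(t)-w\in\cS\}\subset[-CN^b,CN^b]^{1+b}.
\]
For $J\subset\{1,\dots,b\}$ we write $w_J=(w_j)_{j\in J}$.

\begin{theorem}\label{sub1}
For each $\eps>0$ there is $C$ such that, if $\Leb(\cS)\leq N^{-C}$, the number of hits is at most $B^CN^{1-1/\kappa(b,\tau)+\eps}$. For $b=2$ and each $\tau>1$, the exponent $1-1/\kappa(2,\tau)$ cannot be lowered.
\end{theorem}

\subsection{Reduction to codimension two}
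\begin{lemma}\label{codim}
If $\Leb(\cS)\leq\eta=N^{-C}$ with $C=C(\eps)$ large, the hits split into $B^CN^\eps$ classes with the following property. For each class and each $J$ with $|J|=b-1$, some nonzero real polynomial $F_J(t,w_J)$ of bounded degree vanishes on the class.
\end{lemma}

\begin{proof}
In this proof the constants $C'$ do not depend on $\eta$. Since $\Leb(\tilde\cS)\leq2N\eta$, Lemma \ref{det} reduces us to the hits on one hypersurface $F=0$. Here $F$ has bounded degree and integer coefficients bounded by $N^{C'}$. Give $t$ weight $1$ and $w_j$ weight $j$. The derivation
\[
\partial=\partial_t+\sum_jP_j'(t)\,\partial_{w_j}
\]
lowers the weighted degree.

\emph{Claim: if $F$ is not constant, then some coefficient of $\partial F$ has modulus at least $N^{-C'}$.} Since $\partial$ commutes with each $\partial_{w_j}$, we may differentiate in $w$ and assume that $F=a_0(t)+\sum_{j\geq1}a_j(t)w_j$, still non-constant. If some $a_j$ with $j\geq1$ is non-constant, the coefficient of $w_j$ in $\partial F$ is the nonzero integer polynomial $a_j'$. If all these $a_j$ vanish, then $\partial F=a_0'$. Otherwise let $i\geq 1$ be largest with $a_i\neq0$. The coefficient of $t^{i-1}$ in $\partial F$ lies in $\Z+a_i\omega/(i-1)!$, and the Diophantine condition proves the claim.

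Consider first the hits with $|\partial F|>\sqrt\eta$. In the coordinates $t$ and $y=\bP(t)-w$, the operator $\partial$ is $\partial_t$. So the relevant part of $\{F=0\}$ is locally a graph $t=t(y)$ with $|\nabla t|\leq N^{C'}\eta^{-1/2}$, and it has boundedly many points over each $y$. Its part over $\cS$ has $b$-dimensional volume at most $N^{C'}\sqrt\eta$. Project this part to the coordinates $(t,w_J)$ and apply Lemma \ref{det}, for each $J$. This gives the required classes.

Now consider the hits with $|\partial F|\leq\sqrt\eta$. At each of them, evaluate all monomials of weighted degree less than that of $F$. If the resulting integer vectors spanned the whole space, Cramer's rule would bound all coefficients of $\partial F$ by $N^{C'}\sqrt\eta$. This contradicts the claim. So these hits are zeros of a nonzero integer polynomial of smaller weighted degree, with coefficients bounded by $N^{C'}$. Repeat the argument with that polynomial. After boundedly many steps no hits remain.
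\end{proof}

It remains to count the hits in one class.

\subsection{The case $b\geq3$}
Use $J=\{1,\dots,b-1\}$. For hits $n$ in the class, the points
\[
\xi_n=\Big(\frac{n+N}{2N+1},\{P_1(n)\},\dots,\{P_{b-1}(n)\}\Big)\in[0,1)^b
\]
lie on a hypersurface of bounded degree. Put $R=[N^{1/\kappa}]$, with $\kappa=\kappa(b,\tau)$. The $1/R$-neighbourhood $U$ of this hypersurface in $\T^b$ has measure at most $C/R$. The convolution of $1_U$ with the product Fej\'er kernel of order $R$ is nonnegative, and it is at least $c$ on the hypersurface. By Cauchy--Schwarz and Parseval, the class has at most
\[
\frac{CN}R+\frac{CN}{\sqrt R}\Big(\sum_{0<|k|_\infty<R}|S(k)|^2\Big)^{1/2}
\quad\text{elements, where}\quad S(k)=\frac1N\sum_{|n|\leq N}e^{2\pi ik\cdot\xi_n}.
\]
So it suffices to bound the sum over $k$ by $CN^\eps/R$. Following \cite{LPW}, let $\mathcal K^i$ be the set of $k=(k_0,\dots,k_{b-1})$ in this range whose last nonzero entry is $k_i$.

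On $\mathcal K^0$ the sums vanish. On $\mathcal K^1$ they are geometric. Since $\kappa\geq2\tau+2$, we get $|S(k)|\leq CR^\tau/N$, so $\mathcal K^1$ contributes at most $CR^{2\tau+2}N^{-2}\leq C/R$.

For $i\geq2$ the phase is a polynomial of degree $i$ with leading coefficient $\alpha=k_i\omega/i!$. Weyl's method, and Vinogradov's method with the mean value theorem of \cite{BDG}, give
\[
|S(k)|^{\psi(i)}\leq CN^{-i+\eps}\sum_{1\leq h\leq CN^{i-1}}\min(N,\|h\alpha\|^{-1});
\]
see \cite[Lemmas 2.1 and 2.3--2.5]{LPW} and \cite{Mo}. We also use the classical bound \cite{Mo}
\[
\sum_{1\leq h\leq Y}\min(N,\|h\alpha'\|^{-1})\leq C(Y/q+1)(N+q\log q),
\]
valid when $|\alpha'-a/q|\leq q^{-2}$ and $(a,q)=1$. For $\alpha'=\omega/i!$, Dirichlet's theorem and the Diophantine condition provide such a $q$ with $cN^{i/(\tau+1)}\leq q\leq N^{i\tau/(\tau+1)}$. Sum over $k$, and merge $hk_i$ into one variable by the divisor bound. With $\beta=\min\{1,i/(\tau+1)\}$, and after renaming $\eps$, we obtain
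\[
\sum_{k\in\mathcal K^i}|S(k)|^{\psi(i)}\leq CR^{i+1}N^{-\beta+\eps}.
\]
By H\"older's inequality, $\mathcal K^i$ contributes at most $CR^{i+1}N^{-2\beta/\psi(i)+\eps}$. This is at most $CN^\eps/R$ provided that
\[
\kappa\geq\frac{(i+2)\psi(i)}{2i}\max\{i,\tau+1\}.
\]
The right side increases with $i$ and equals $\kappa$ at $i=b-1$.

\subsection{The case $b=2$}
For $j=1,2$, consider the set
\[
\{(t,w_j):F_j(t,w_j)=0,\ |t|\leq N,\ 0\leq P_j(t)-w_j\leq1\}.
\]
It is a union of boundedly many points, vertical segments, and graphs $w_j=\varphi(t)$ over open intervals. We may arrange that each $\varphi$ is analytic, and that $\varphi^{(j+1)}$ is either identically zero or monotone without zeros. The points and vertical segments account for boundedly many hits.

Suppose that $\varphi^{(j+1)}$ has no zeros. Since $\varphi-P_j$ is bounded and $P_j^{(j+1)}=0$, monotonicity gives $|\varphi^{(j+1)}|\leq CM^{-j-1}$ at distance at least $M$ from the endpoints. Take $j+2$ integer points of that part of the graph, over an interval of length $L$. Their divided difference of order $j+1$ is a nonzero rational number with denominator at most $L^{(j+1)(j+2)/2}$. Hence $L\geq cM^{2/(j+2)}\geq c\sqrt M$. Summing over dyadic $M$, the graph carries at most $C\sqrt N$ hits.

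The remaining hits lie in boundedly many intervals $I$ on which $w_j=Q_j(t)$, with $\deg Q_j\leq j$ and $0\leq P_j-Q_j\leq1$ for $j=1,2$. If such a piece has at least three hits, the coefficients of $Q_1,Q_2$ have a common denominator $s\leq CN^3$. For a prime $p\mid s$, the set $\{t\in\Z_p:|Q_j(t)|_p\leq1\}$ is a union of at most $j$ balls. By the Chinese remainder theorem, the integers at which $Q_1$ and $Q_2$ are both integral form at most $\prod_{p\mid s}2\leq CN^\eps$ arithmetic progressions.

Suppose one of them has difference $q$ and $M+1\geq3$ terms in $I$. Then $qM\leq2N$. Along the progression, the first difference of $P_1-Q_1$ is a constant congruent to $q\omega$ modulo $1$. The second difference of $P_2-Q_2$ is a constant congruent to $q^2\omega$. Both functions are bounded by $1$, so
\[
\|q\omega\|\leq1/M,\qquad\|q^2\omega\|\leq C/M^2 .
\]
If $M\leq2q$, then $M\leq2\sqrt N$. If $M>2q$, then $\|q^2\omega\|=q\|q\omega\|\geq\gamma q^{1-\tau}$. In that case $M\leq Cq^{(\tau-1)/2}$, and so $M\leq CN^{1-2/(\tau+1)}$. This proves the upper bound.

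For sharpness take $x=(\omega/2,0)$, so that $\bP(n)=(n\omega+\omega/2,\ n^2\omega/2)$. Suppose $\|q\omega\|\leq C/M$ and $\|q^2\omega\|\leq C/M^2$. Then the points $\bP(2qm)$, $0\leq m\leq M$, lie modulo $\Z^2$ on a parabolic arc of bounded length. This is a null set of bounded degree, with at least $M$ hits for $N=2qM$.

For $\tau\geq3$, choose $\omega$ whose continued fraction denominators satisfy $q_{j+1}\asymp q_j^\tau$, and take $q=q_j$, $M=[q^{(\tau-1)/2}]$. For $\tau\leq3$, choose $\omega=\sum_{j\geq0}3^{-2^j}$, which has bounded partial quotients \cite{Sh}, and take $q=M=3^{2^j}$. In both cases $\omega\in DC(\gamma,\tau)$ for some $\gamma$, and $M\asymp N^{1-1/\kappa(2,\tau)}$. This completes the proof of Theorem \ref{sub1}.\qed

\section{Sublinear bound: sets that are thin along curves}\label{sec:thin}

We keep the notation of Section \ref{sec:general}.

\begin{theorem}\label{sub2}
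For each $\eps>0$ there are $d$ and $C$ such that the following holds. If $\hc(\cS\cap\Gamma)\leq\eta=N^{-C}$ for every $\Gamma\in\cC_d$, then there are at most $B^CN^\eps$ hits.
\end{theorem}

\begin{proof}
We apply Lemma \ref{det} with $\eps/(b2^b)$ in place of $\eps$. Let $D$ be a degree bound that serves all $2\leq m\leq b+1$. The degree $d$ will depend only on $D$ and $b$.

Say that $W\subset\C^{1+b}$ has \emph{type $e$} if it is the common zero set of nonzero real polynomials $F_J(t,w_J)$ of degree at most $D$, one for each $J$ with $|J|=e+1$. The whole space has type $b$. Call $t$ \emph{exceptional} if some $F_J(t,\cdot)$ vanishes identically. There are boundedly many exceptional values. For any other $t$, the fibre $W_t$ has dimension at most $e$, because any $e+1$ coordinates are algebraically dependent on it.

Let $W$ have type $e\geq1$, and let $|J|=e$. Let $\mathcal T_J\subset\R^{1+e}$ be the projection of $\tilde\cS\cap W$ to the coordinates $(t,w_J)$. It is semi-algebraic of degree at most $B^C$. We claim that
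\[
\Leb(\mathcal T_J)\leq2N\eta.
\]
Fix $j\in J$ and a non-exceptional $t$. For $w_{J\setminus\{j\}}$ outside a proper algebraic subset of $\C^{e-1}$, hence for almost every real value, the corresponding fibre of $W_t$ has dimension at most one. Its image under $w\mapsto\bP(t)-w$ lies in some $\Gamma\in\cC_d$. So the corresponding section of $\mathcal T_J$ has length at most $\hc(\cS\cap\Gamma)\leq\eta$. For each $t$, the variables $w_{J\setminus\{j\}}$ range over a unit cube. Fubini's theorem gives the claim.

Apply Lemma \ref{det} to each $\mathcal T_J$ with $|J|=e$, and choose one of the resulting polynomials for each $J$ in all possible ways. This covers the hits in $W$ by sets of type $e-1$. Descend from $e=b$ to $e=0$. Fewer than $2^b$ sets $J$ occur in total, so all hits are covered by $B^CN^\eps$ sets of type $0$.

Let $W$ have type $0$. The exceptional values of $t$ give boundedly many hits. The rest of $W$ lies in a curve of bounded degree, whose image under $(t,w)\mapsto\bP(t)-w$ lies in some $\Gamma\in\cC_d$. The set $\cS\cap\Gamma$ has at most $B^C$ connected components, each of diameter at most $\eta$. Two hits $n\neq n'$ in the same component would give $\|(n-n')\omega\|\leq\eta$. This is impossible once $\eta<\gamma(2N)^{-\tau}$.
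\end{proof}

\section{Large deviations along algebraic curves}\label{sec:ldt}

In this section $\sigma=\frac12$. Fix $d$, at least as large as the degree that Theorem \ref{sub2} gives for $\eps=1/20$. Put
\[
\Omega_N=\{y\in\C^b:\operatorname{Re}y\in[0,1]^b,\ |\operatorname{Im}y|\leq e^{-N^{1/16}}\},
\]
and consider the statement
\[
(\mathrm P_N)\qquad
\hc\{y\in\Gamma\cap\Omega_N:y\text{ is not $N$-good}\}\leq e^{-N^{1/8}}\quad\text{for all }\Gamma\in\cC_d,\ |z|\leq2K .
\]

\begin{theorem}\label{ldt}
In either case of Theorem \ref{thmB} there is $\lambda_0(d)$ such that, for each $\lambda>\lambda_0(d)$, the statement $(\mathrm P_N)$ holds for all large $N$.
\end{theorem}

\subsection{The inductive step}
\begin{lemma}\label{step}
Let $N$ be large, $(\log N)^2\leq\ell\leq N^{1/100}$, and $e^{-N^{1/48}}\leq r\leq e^{-2\ell}$. Suppose that for all $x\in[0,1]^b$, $|z|\leq2K$ and $\Gamma\in\cC_d$:
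\begin{enumerate}
\item[(i)] $f^nx$ is $(\ell,4)$-good for all but $N^{1/10}$ sites $|n|\leq N$;
\item[(ii)] $\|G_{[-N,N]}(y)\|\leq e^{2N^{1/8}}$ for all $y\in\Gamma\cap\Ball(x,2r)$ outside a set of content less than $c_0r$.
\end{enumerate}
Then $(\mathrm P_N)$ holds.
\end{lemma}

\begin{proof}
Fix $x,z,\Gamma$ and write $G=G_{[-N,N]}$. Partition $[-N,N]$ into intervals with between $2\ell+1$ and $4\ell+2$ points. Let $\mathcal B$ be the union of those intervals that contain a site excluded in (i). Then $\#\mathcal B\leq N^{1/8}$. Put $\Lambda=[-N,N]\setminus\mathcal B$.

For $y\in\Ball(x,2r)$, the potential on $[-2N,2N]$ differs from its value at $x$ by at most $N^Cr\leq e^{-\ell}$. So every site that is good in (i) remains $(\ell,8)$-good. Lemma \ref{res}(a) gives $\|G_\Lambda(y)\|\leq C\ell e^{\sqrt\ell}$.

Let $S(y)$ be the Schur complement on $\mathcal B$ of the restriction of $H_y-z$ to $[-N,N]$. It is holomorphic on $\Ball(x,2r)$, and $\|S\|\leq e^\ell$. Put $g=\det(e^{-\ell}S)$, with $g=1$ if $\mathcal B$ is empty. Then $g$ and all cofactors of $e^{-\ell}S$ are bounded by $1$. Also $S^{-1}$ is a block of $G$. These facts and the block inversion formula give
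\[
\|G\|\leq Ne^{2\ell}/|g|,\qquad |g|\geq(e^\ell\|G\|)^{-\#\mathcal B}.
\]
By (ii), Lemma \ref{cartan} applies to $g$ with $M=3N^{1/4}$. Take $h=N^{1/6}$. Outside a subset of $\Gamma\cap\Ball(x,c_0r)$ of content at most $CN^be^{-N^{1/6}}$, we obtain
\[
\|G(y)\|\leq e^{CN^{5/12}}\leq e^{\sqrt N}.
\]
For these $y$, Lemma \ref{res}(b) with $\delta=9/10$ gives
\[
|G(y)(n,n')|\leq Ce^{2\sqrt N-N^{4/5}}\leq e^{-\sqrt N}\qquad(|n-n'|\geq N/2).
\]
So these $y$ are $N$-good. Finally, $\Omega_N$ is covered by $Cr^{-b}$ balls $\Ball(x,c_0r)$ with $x\in[0,1]^b$, and $Cr^{-b}N^be^{-N^{1/6}}\leq e^{-N^{1/8}}$.
\end{proof}

\begin{lemma}\label{ind}
There are $a\in(0,1/100]$ and $N_*$, independent of $\lambda$, with the following property. If $N_0\geq N_*$ and $(\mathrm P_N)$ holds for $N_0\leq N\leq N_0^{2/a}$, then $(\mathrm P_N)$ holds for all $N\geq N_0$.
\end{lemma}

\begin{proof}
Let $N>N_0^{2/a}$, and put $\ell=[N^a]$, $\ell'=[N^{1/4}]$, $r=e^{-N^{1/48}}$. By induction $(\mathrm P_\ell)$ and $(\mathrm P_{\ell'})$ hold. We check the hypotheses of Lemma \ref{step}.

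By $(\mathrm P_\ell)$, the set $\cS_\ell(z)$ of Lemma \ref{sa} meets each curve of $\cC_d$ in content at most $e^{-\ell^{1/8}}$. Theorem \ref{sub2} bounds the number of hits by $\ell^CN^{1/20}$. This gives (i) if $a$ is small.

For $|n|\leq N$, the set $f^n\Ball(x,2r)$ is covered by $2^b$ integer translates of $\Omega_{\ell'}$, because $N^Cr\leq e^{-N^{1/64}}$. Apply $(\mathrm P_{\ell'})$ to the corresponding translates of $f^n\Gamma\in\cC_d$, and pull back by $f^n$. Outside a subset of $\Gamma\cap\Ball(x,2r)$ of content at most
\[
N^Ce^{-cN^{1/32}}<c_0r,
\]
all the points $f^ny$, $|n|\leq N$, are $\ell'$-good. Lemma \ref{res}(a) at scale $\ell'$ now gives (ii).
\end{proof}

\subsection{Initial scales in case (a)}
Fix a large $N_0$, independent of $\lambda$, and let $N_0\leq N\leq N_0^{2/a}$. Put $t=2e^{-\sqrt N}$. For $|n|\leq N$, the set $f^n\Omega_N$ lies within $\rho_0$ of the union of $N^C$ real unit cubes. By Lemma \ref{loj}, the set of $y\in\Gamma\cap\Omega_N$ with $|v(f^ny)-z|<t$ for some $|n|\leq N$ has content at most $N^Ct^c\leq e^{-N^{1/8}}$.

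For the other $y$, a Neumann series shows that $G_{[-N,N]}(y)$ is within $C\mu t^{-2}$ of a diagonal matrix with entries at most $1/t$. So $y$ is $N$-good when $\lambda$ is large in terms of $N_0$. Lemma \ref{ind} finishes case (a).

\subsection{Initial scales in case (b)}
Now $v$ is constant on horizontal lines, and we use the second-order term of the perturbation series instead. Let $\lambda$ be large, and put
\[
N_0=[(\log\lambda)^9],\qquad\ell=[(\log\lambda)^{1/20}],\qquad r=e^{-2\ell}.
\]
We verify (i) and (ii) of Lemma \ref{step} for $N_0\leq N\leq N_0^{2/a}$. Write
\[
V_n(y)=\cos2\pi\big(y_2+ny_1+\tbinom n2\omega\big)-z,\qquad z=\cos2\pi\vartheta .
\]
If $|V_n(y)|<t$, then $(f^ny)_2$ is within $C\sqrt t$ of $\pm\vartheta+\Z$.

\emph{Proof of (i).} Take $t=2e^{-\sqrt\ell}$. By a Neumann series, $f^nx$ is $\ell$-good unless $|V_m(x)|<t$ for some $|m-n|\leq\ell$. Suppose three such sites $m_1,m_2,m_3\in[-2N,2N]$ had the same sign in $\pm\vartheta$. Eliminating $x_1$ and $x_2$ would give
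\[
\big\|\tfrac12(m_1-m_2)(m_2-m_3)(m_3-m_1)\,\omega\big\|\leq CN\sqrt t .
\]
This contradicts the Diophantine condition. So there are at most four such $m$, and (i) follows.

\emph{Proof of (ii).} Take $t=\mu^{1/(40d)}$, and call $n\in[-N,N]$ resonant if $|V_n(y)|<t$. We show that the set of $y\in\Gamma\cap\Ball(x,2r)$ with $\|G_{[-N,N]}(y)\|>\mu^{-4}$ has content at most $N^C\mu^c$. This suffices, since $N^C\mu^c<c_0r$ and $\mu^{-4}\leq e^{2N^{1/8}}$.

If no site is resonant, the norm is at most $C/t$. The points $y$ with two resonant sites lie in $N^C$ balls of radius $N^C\sqrt t$.

Suppose that exactly one site $n$ is resonant. Replace $y$ by $u=f^ny$, translated by an integer vector into a fixed bounded set. Then $u$ lies on one of at most four curves of $\cC_d$, and the resonant site is $0$. Let $I\subset\{-1,1\}$ be the nonempty set of neighbours of $0$ in the shifted box. The Schur complement on $\{0\}$ is the scalar
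\[
s=V_0(u)-\mu^2\sum_{j\in I}V_j(u)^{-1}+O(\mu^3t^{-2}),
\]
and the Green's function has norm at most $C/t+C/|s|$. So we may assume $|s|\leq C\mu^4$. Then $|V_0(u)|\leq C\mu^2/t$. Hence $|u_2-\vartheta|\leq\sqrt\mu$ for one of boundedly many solutions $\vartheta$ of $\cos2\pi\vartheta=z$, all in a fixed compact set.

Let $Q(u_2)$ be the Taylor polynomial of $V_0$ of degree five at $\vartheta$, and put
\[
h(u_1)=\sum_{j\in I}V_j(u_1,\vartheta)^{-1}.
\]
Then $|h(u_1)|\leq C/t$ and $|\mu^{-2}Q(u_2)-h(u_1)|\leq C\sqrt\mu\,t^{-2}$. On the curve, $F(u_1,\mu^{-2}Q(u_2))=0$ for some polynomial $F$ of degree at most $5d$ with a unit coefficient vector. Therefore the entire function
\[
\Phi(u_1)=\Big(\prod_{j\in I}V_j(u_1,\vartheta)\Big)^{5d}F(u_1,h(u_1))
\]
satisfies $|\Phi(u_1)|\leq C\sqrt\mu\,t^{-2-5d}\leq\mu^{1/4}$ at the point considered.

We claim that $\Phi\not\equiv0$ for every $F$ and $\vartheta$. A non-constant periodic meromorphic function satisfies no algebraic equation, so it suffices to show that $h$ is not constant. Since $h\to0$ as $\operatorname{Im}u_1\to\infty$, a constant $h$ would be zero. This requires $I=\{-1,1\}$ and
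\[
0\equiv V_1(u_1,\vartheta)+V_{-1}(u_1,\vartheta)
=2\cos2\pi(\vartheta+\tfrac\omega2)\cos2\pi(u_1-\tfrac\omega2)-2\cos2\pi\vartheta .
\]
Then $\cos2\pi\vartheta=\cos2\pi(\vartheta+\omega/2)=0$, so $\omega\in\Z$, which is false.

By compactness in $(F,\vartheta,\omega)$, the functions $\Phi$ are locally uniformly bounded and satisfy $\sup_{|u_1|\leq1}|\Phi|\geq c$. The one-variable estimate in the proof of Lemma \ref{cartan} confines $u_1$ to boundedly many discs of radius $C\mu^c$. Together with $|u_2-\vartheta|\leq\sqrt\mu$, this gives content at most $C\mu^c$. Pulling back by $f^n$ and summing over $n$ proves (ii). Lemmas \ref{step} and \ref{ind} complete the proof of Theorem \ref{ldt}.\qed

\section{Proof of the main theorems}\label{sec:proofs}

From now on constants may also depend on $\lambda$, $p$ and $\phi$.

\subsection{From sublinear bounds to quantum dynamics}
The following is a one-dimensional form of Liu's criterion \cite[Corollary 2.3]{L23}. We prove it for our notion of good sites.

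\begin{proposition}\label{dyn}
Let $0<2a<\delta<1$ and $\epsilon_0>0$. Suppose that for all large $N$, all $x$, and all $z$ with $|\operatorname{Re}z|\leq K$ and $0<\operatorname{Im}z\leq\epsilon_0$, the point $f^nx$ is $([N^a],4)$-good for all but $N^{1-\delta}$ sites $|n|\leq N$. Then $\mathcal M_p(T)\leq C(\log T)^{p/(\delta-a)}$ for $T\geq2$.
\end{proposition}

\begin{proof}
For large $T$, write $e^{-iTH_x}$ as a Cauchy integral over the rectangle with vertices $\pm K\pm i/T$. On this contour $|e^{-iTz}|\leq e$, and the entries of $G_\Z$ are bounded by $T$.

Let $|n|$ be large and let $j$ be in the support of $\phi$. On the upper half of the contour, Lemma \ref{res}(b) with $N=|n|$ bounds $G_\Z(n,j)$ and $G_\Z(j,n)$. The lower half follows by taking adjoints. Thus
\[
|(e^{-iTH_x}\phi,\delta_n)|\leq CT^2\exp(-c|n|^{\delta-a}).
\]
Use this for $|n|\geq(C\log T)^{1/(\delta-a)}$, and use unitarity for the other $n$. The moments are uniformly bounded on bounded time intervals, so we obtain the bound $C(\log(2+t))^{p/(\delta-a)}$ for all $t\geq0$. Integrating it gives the bound for the time average.
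\end{proof}

\subsection{Proof of Theorem \ref{thmA}}
The LDT of \cite{LPW} asserts that there are $\sigma_1\in(0,1)$ and $\sigma_2,c_2,\epsilon_0>0$ with the following property. For large $\ell$, $|\operatorname{Re}z|\leq K$ and $0<\operatorname{Im}z\leq\epsilon_0$, and for $x$ outside a set of measure at most $e^{-\ell^{\sigma_2}}$,
\[
\|G_{[-\ell,\ell]}(x)\|_{\ell^2\to\ell^2}\leq e^{\ell^{\sigma_1}},\qquad
|G_{[-\ell,\ell]}(x)(n,n')|\leq e^{-c_2|n-n'|}\quad(|n-n'|\geq\ell/10).
\]
Take $\sigma=\max\{\sigma_1,\frac12\}$. These $x$ are $\ell$-good, so $\Leb(\cS_\ell(z))\leq e^{-\ell^{\sigma_2}}$. With $\ell=[N^a]$, Theorem \ref{sub1} gives at most $N^{1-1/\kappa+\eps+Ca}$ hits, where $\kappa=\kappa(b,\tau)$. Choose $\eps$ small, then $a$ small, and apply Proposition \ref{dyn}.\qed

\subsection{Proof of Theorem \ref{thmB}}
Given a small $\eps'>0$, take $d$ from Theorem \ref{sub2}, enlarged if necessary as in Section \ref{sec:ldt}. Let $\lambda>\lambda_0(d)$. For any fixed $a>0$ and large $N$, Theorem \ref{ldt} gives $(\mathrm P_\ell)$ with $\ell=[N^a]$. So Theorem \ref{sub2} applies to $\cS_\ell(z)$, and there are at most $N^{\eps'+Ca}$ hits. For $a$ small, Proposition \ref{dyn} gives $\mathcal M_p(T)\leq C(\log T)^{p/(1-3\eps')}$. Choose $\eps'$ in terms of $\eps$.\qed

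\begin{remark}
The proof of case (a) uses only that $f$ is unipotent affine and that $\dist(f^nx-x,\Z^b)\geq\gamma|n|^{-\tau}$ for $n\neq0$. So it applies unchanged to shifts $fx=x+\alpha$ with $\dist(n\alpha,\Z^b)\geq\gamma|n|^{-\tau}$. For transcendental $v$ and $\lambda>\lambda_0(\eps)$, it lowers the exponent $pb$ of \cite{LP+} to $p(1+\eps)$.
\end{remark}

\subsection{Proof of Theorem \ref{thmC}}
We return to the original normalization, and enlarge $K$ accordingly. Write $P(n)=(f^nx)_b$ and $(\mathsf DP)(n)=P(n+1)-P(n-1)$. For $0\leq j<b$, the function $\chi_j(x)=(\mathsf D^jP)(0)$ is affine in $x$ with an integer linear part. These linear parts are independent, since a polynomial of degree less than $b$ is determined by the values of $\mathsf D^j$ at $0$. Put
\[
v(x)=\sum_{j=0}^{b-1}3^{-j}\cos2\pi\chi_j(x).
\]
Along any line some frequency is nonzero, and the amplitudes $3^{-j}$ belonging to one frequency cannot cancel. So $v$ is transcendental by Proposition \ref{trans}(a). The potential in case (b) is $\cos2\pi\chi_0$.

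For each $m\geq1$ there is $x$ with $P(n)=\frac\omega{b!}(n-m-\frac12)^b$. Each $\mathsf D^jP$ is then even or odd about $m+\frac12$. Since $\chi_j(f^nx)=(\mathsf D^jP)(n)$, both potentials are invariant under $n\mapsto2m+1-n$.

Let $z=E+i/T$ with $|E|\leq K$ and $T\geq1$, and put $u=(H_x-z)^{-1}\delta_0$. Let $\varphi$ be a nonzero solution of $H_x\varphi=z\varphi$ that is square summable at $-\infty$, and put $\tilde\varphi(n)=\varphi(2m+1-n)$. Then $u=\alpha\varphi$ on $n\leq0$ and $u=\beta\tilde\varphi$ on $n\geq0$, for some $\alpha,\beta$.

Let $\|\cdot\|_-$ and $\|\cdot\|_+$ be the $\ell^2$ norms on $[-m,m]$ and $[m+1,3m+1]$. The reflection exchanges these intervals, so
\[
\|\alpha\varphi\|_-\|\beta\tilde\varphi\|_-=\|\alpha\varphi\|_+\|\beta\tilde\varphi\|_+ .
\]
The difference $u-\alpha\varphi$ vanishes for $n\leq0$, equals $1$ at $n=1$, and solves the homogeneous equation for $n\geq1$. Both of its norms are therefore at most $e^{Cm}$. The same holds for $u-\beta\tilde\varphi$. It follows that $\|u\|_-\leq\|u\|_++2e^{Cm}$.

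By Plancherel's theorem, the time-averaged probability of the site $n$ is $\frac1{\pi T}\int_\R|u(n)|^2dE$. The range $|E|>K$ contributes $O(1/T)$ in total. So the time-averaged probability $\Pi$ of $\{|n|>m\}$ satisfies
\[
1-\Pi\leq2\Pi+Ce^{2Cm}/T .
\]
With $m=[c\log T]$ we get $\Pi\geq\frac14$, and hence $\mathcal M_p(T)\geq m^p/4$.\qed

\appendix
\section{Transcendental potentials}\label{app}

Part (a) below is a case of the Ax--Lindemann theorem \cite{Ax}. We include the short argument.

\begin{proposition}\label{trans}
\begin{enumerate}
\item[(a)] A real trigonometric polynomial that is not constant on any real line of rational direction is transcendental.
\item[(b)] For each $\rho>0$, the transcendental functions form a residual set in the Banach space of bounded holomorphic $\Z^b$-periodic functions on $|\operatorname{Im}y|<\rho$ that are real on $\R^b$.
\end{enumerate}
\end{proposition}

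\begin{proof}
If $v$ is not transcendental, it is constant on a local branch of an irreducible curve $\Gamma$ at some real point $x$.

(a) Since $v$ is entire, it is constant on all of $\Gamma$. The lattice $\mathcal L=\{k\in\Z^b:k\cdot y\text{ is constant on }\Gamma\}$ has rank less than $b$.

The functions $e^{2\pi ik\cdot y}$, with $k$ in distinct classes modulo $\mathcal L$, are linearly independent over the function field of $\Gamma$. Otherwise, divide a shortest relation by one of its terms and differentiate. This shows that $2\pi i\,d(k\cdot y)$ is the logarithmic differential of a rational function, for some $k\notin\mathcal L$. That is impossible: $k\cdot y$ has a pole on the smooth projective model of $\Gamma$, so its differential has a multiple pole.

Hence the Fourier coefficients $c_k$ of $v-v(x)$ satisfy $\sum_{k\in k_0+\mathcal L}c_ke^{2\pi ik\cdot x}=0$ for every $k_0$. So $v$ is constant on $x+\mathcal L^\perp$, which contains a line of rational direction.

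(b) Let $d$ be the degree of $\Gamma$. Some coordinate $y_j$ is non-constant on the branch. So, for any $m$, there are $w_1,\dots,w_m\in\mathbb Q+i\mathbb Q_{>0}$, distinct modulo $1$, and points $y^{(1)},\dots,y^{(m)}$ of the branch with $y^{(l)}_j=w_l$.

Fix $d,j,m$ and $w_1,\dots,w_m$. Each other coordinate of $y^{(l)}$ is a root of a nonzero polynomial $F(w_l,\cdot)$, where $F$ has degree at most $d$ and is the same for all $l$. So all tuples arising in this way lie in a semi-algebraic set $Y$ of real dimension at most some $D(b,d)$, independent of $m$. Choose $2m>D(b,d)+2$.

Let $Y'$ be a compact set of tuples of $Y$ that lie in the strip. The set $\mathcal N$ of functions that take equal values on some tuple of $Y'$ is closed. It also has empty interior. Indeed, adding a real trigonometric polynomial in $y_j$ of degree at most $m$ shifts the vector $(v(y^{(l)}))_l$ by an arbitrary element of $\C^m$, the same for all tuples. For fixed $v$, the shifts that lead into $\mathcal N$ form a set of dimension at most $D(b,d)+2<2m$.

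Countably many such sets $\mathcal N$ cover all non-transcendental $v$.
\end{proof}

\end{document}
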